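\documentclass{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\K}{\mathbb K}
\newcommand{\LL}{\mathbb L}
\newcommand{\cA}{\mathscr A}
\newcommand{\cB}{\mathscr B}
\newcommand{\cH}{\mathscr H}
\newcommand{\cP}{\mathscr P}
\newcommand{\cV}{\mathscr V}
\newcommand{\cW}{\mathscr W}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\SL}{\mathsf{SL}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Cl}{\mathsf{Cl}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title{Categorical Saito theory for orbifolds: a comparison along twisted sectors}
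\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $W$ be an isolated hypersurface singularity with a finite linear symmetry group $G$. We compare the categorical Variation of Semi-infinite Hodge Structures of $\MF_G(W)$ with a geometric one. Along invariant deformations of $W$ the comparison holds for every $G$, with no undetermined constant. We then extend Saito's construction to the twisted sector directions, using spin characters at the critical points of an invariant deformation, and prove the comparison over the entire versal base. This applies to every $W$ when $G\subset\SO_N$, and when $G$ is an abelian subgroup of $\SL_3$. The main tool is a gluing formula valid for all finite $G\subset\SL_N$.
\end{abstract}

\maketitle

\section{Introduction}

A Variation of Semi-infinite Hodge Structures (VSHS), in the sense of Barannikov~\cite{Bar}, is a finite free module over $\K[[t_1,\dots,t_r,u]]$ with a flat meromorphic connection and a flat pairing. Primitive forms and Frobenius manifolds are built from it. For an isolated hypersurface singularity $W$, Tu~\cite{Tu1} proved that the VSHS of the category $\MF(W)$ is isomorphic to Saito's, with the pairings matched up to a constant. He pointed out that no extension of Saito's construction to Landau--Ginzburg orbifolds was known, and in~\cite{Tu2} he used the VSHS of $\MF_G(W)$ in its place. In this paper we construct the geometric side for a large class of orbifolds and prove the comparison theorem for them.

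Throughout, $V=\K^N$, the group $G\subset\GL(V)$ is finite, and $W$ is an invariant polynomial with $W(0)=0$ and an isolated critical point at the origin.

\medskip
\paragraph{{\bf Saito's VSHS on the fixed loci.}} An \emph{invariant deformation} is a series $\cW\in\K[[t,x]]^G$ equal to $W$ at $t=0$. For $g\in G$ put
\[ k_g=\dim V^g,\qquad \lambda_g=\det(1-g^{-1}\mid V/V^g).\]
The restriction of $W$ to $V^g$ has an isolated critical point. So the complex of formal forms $(\Omega^*_{V^g}[[t,u]],\,ud-d\cW)$ has cohomology only in degree $k_g$. This cohomology $\cV^g$ is free over $\K[[t,u]]$ and carries the connection
\[ \nabla_{t_j}=\partial_{t_j}-\frac{\partial_{t_j}\cW}{u},\qquad \nabla_u=\partial_u-\frac{k_g}{2u}+\frac{\cW}{u^2}.\]
It also carries Saito's flat higher residue pairing $K^g$~\cite{Sai}, normalized to be the Grothendieck residue pairing modulo $u$. We form the coinvariants
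\[ \cV(\cW,G):=\Big(\bigoplus_{g\in G}\cV^g\Big)_G\]
and call the image of $\cV^g$ the \emph{sector} of $g$. For $\omega\in\cV^g$ and $\eta\in\cV^{g'}$ we set
\begin{equation}\label{eq:K}
K(\omega,\eta)=\frac{(-1)^{k_g(k_g+1)/2}}{\lambda_g}\sum_{h\in G:\;hg'h^{-1}=g^{-1}}K^g(\omega,h\eta).
\end{equation}

\paragraph{{\bf Comparison along invariant deformations.}} Let $E$ be the endomorphism algebra of the Koszul generator of $\MF_G(W)$. Adding the curvature $W-\cW$ gives a deformation $E^{\cW}$ of $E$.

\begin{Theorem}\label{thm:inv}
For every finite $G$ and every invariant deformation $\cW$, an explicit chain map induces an isomorphism
\[ \Phi:HC^-_*(E^{\cW})\to\cV(\cW,G).\]
It intertwines the connections in the $t$- and $u$-directions, and it carries the categorical higher residue pairing exactly to $K$.
\end{Theorem}

Parts of this theorem are known. For trivial $G$ the central fiber was treated by Shklyarov~\cite{Shk2,Shk3}, and the constant was found by Brown--Walker~\cite{BW}. For orbifolds, the underlying modules and the pairing modulo $u$ are computed in~\cite{PV,HLP,CKS}. We need the full statement as a starting point.

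\medskip
\paragraph{{\bf Twisted sector deformations.}} Now let $G\subset\SL(V)$. The categorical VSHS of~\cite{Tu2} is
\[ \cV^{\MF_G(W)}:=\big(HC^-_{[N]}(\cA),\nabla,\langle-,-\rangle\big),\]
where $\cA$ is the versal deformation of $E$ and $[N]$ denotes the part of parity $N$. The base has tangent space $HH^{\sf even}(E)$. Invariant deformations of $W$ account only for the untwisted sector of this space. The other directions deform the multiplication of $\K[[x]]\rtimes G$, or add higher products to it.

To our knowledge, these directions have been treated only for particular potentials. For simple singularities see He--Li--Li~\cite{HLL}, Basalaev--Rarovskii~\cite{BR} and Basalaev~\cite{Bas}. Basalaev--Takahashi~\cite{BT} give an axiomatic treatment of cusps. He--Li~\cite{HL} treat $x^p+y^q$ with cyclic $G\subset\SL_2$ by computing with Hochschild cochains and the WDVV equations.

\medskip
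\paragraph{{\bf Saito's VSHS along twisted sectors.}} Let $\cH(\cW,G)\subset\cV(\cW,G)$ be the sum of the sectors with $k_g\equiv N\pmod 2$. Choose a basis $e_i$ of $\cH(W,G)$ with $e_1=[dx]$, the class of the volume form. A primitive VSHS with this central fiber is encoded by its \emph{$J$-function}
\[ J=e_1+u^{-1}\sum_i\tau_ie_i+O(u^{-2})\in\cH(W,G)[u^{-1}][[\tau]].\]
Namely, it is the span of the $u\partial_{\tau_i}J$, with the connection $(\partial_\tau,\nabla_u)$ and the pairing $K$; see Section~\ref{sec:vshs}. We build such a VSHS by three rules.

\begin{itemize}
\item[(I)] \emph{Morse points.} Suppose that the Hessian of $W$ is non-degenerate, so that $G\subset\SO_N$. Take the span of the sections $e^{\sigma_\chi/u}\psi_\chi$, where $\chi$ runs over the irreducible spin characters of $G$, the $\sigma_\chi$ are independent parameters, and
\begin{equation}\label{eq:psi}
\psi_\chi=\sum_{g\in G}\chi(\tilde g^{-1})\,\omega(\tilde g).
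\end{equation}
Here $\tilde g$ is a lift of $g$ to the spin group, and $\omega(\tilde g)$ is the flat volume form on $V^g$ defined in~\eqref{eq:omega}.

\item[(II)] \emph{Gluing.} Let $\cW$ be a polynomial invariant deformation with one parameter $\epsilon$. Let $(W_p,G_p)$ be the germs and stabilizers at the critical points of its generic member, one for each orbit. Take the direct sum of their VSHS's, write its $J$-function in a basis of $\cH(\cW,G)$, and set $\epsilon=0$.

\item[(III)] \emph{Descent.} Suppose that a normal subgroup $H$ contains every $g$ whose sector in $\cH(W,G)$ is non-zero. Take the $J$-function of $(W,H)$ and restrict it to $G$-invariant $\tau$.
\end{itemize}

The rules involve only twisted de Rham cohomology and characters of finite groups. The series in (II) has, a priori, poles at $\epsilon=0$, and their cancellation is part of our result. The rules suffice under the following condition.

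\begin{itemize}
\item[$(*)$] There is a deformation $\cW$ as in (II) such that, for each $p$, the elements of $G_p$ with non-zero sector in $\cH(W_p,G_p)$ preserve a common non-degenerate quadratic form on $V$.
\end{itemize}

\begin{Theorem}\label{thm:main}
Let $G\subset\SL(V)$ be finite.
\begin{enumerate}
\item The categorical VSHS's obey the rules {\rm (I), (II), (III)}. In particular, the limit in {\rm (II)} exists.
\item If $(*)$ holds, the rules construct a VSHS $\cV^{\sf Saito}_G$ from geometric data alone. Up to isomorphism it is independent of all choices, and
\[ \cV^{\MF_G(W)}\cong\cV^{\sf Saito}_G\]
over the entire versal base, with the pairings matched exactly.
\item Condition $(*)$ holds for every $W$ if $G$ preserves a non-degenerate quadratic form, or if $G$ is abelian and $N\le3$.
\end{enumerate}
\end{Theorem}

No homogeneity of $W$ is assumed. In the orthogonal case the dimension is arbitrary, the group may be non-abelian, and the twisted sectors may have any even codimension.

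\begin{Corollary}
Under $(*)$, the categorical primitive forms of $\MF_G(W)$ correspond bijectively to the primitive forms of $\cV^{\sf Saito}_G$, and the associated Frobenius manifolds are isomorphic. If $G\subset\SO_N$, they are generically semisimple.
\end{Corollary}

\begin{proof}
Primitive forms and their Frobenius manifolds depend only on the VSHS. If $G\subset\SO_N$, Lemma~\ref{lem:morsify} gives a $\cW$ with non-degenerate critical points. At its generic point the VSHS is a sum of rank one pieces, by Proposition~\ref{prop:morse} and the proof of Proposition~\ref{prop:glue}.
\end{proof}

For $x^p+y^q$, generic semisimplicity is due to He--Li~\cite{HL}.

\medskip
\paragraph{{\bf What remains open.}} We do not obtain a geometric construction for every $G\subset\SL_N$. Condition $(*)$ fails for the non-abelian subgroups of $\SL_2$, and for $\mu_4$ acting on $\K^4$ by scalars. In such cases Theorem~\ref{thm:inv} covers the invariant directions, and rule (II) reduces the remaining ones to the singularities of a generic invariant function.

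\medskip
\paragraph{{\bf Organization of the paper.}} Section~\ref{sec:vshs} collects the facts we use from non-commutative Hodge theory and introduces $J$-functions. Section~\ref{sec:koszul} constructs $\Phi$ and proves Theorem~\ref{thm:inv}. Section~\ref{sec:twisted} proves Theorem~\ref{thm:main}.

\medskip
\paragraph{{\bf Conventions.}} The field $\K$ is any algebraically closed field of characteristic zero. We also apply our results over fields of Puiseux series. By equivariant finite determinacy, it is no restriction to take $W$ polynomial. Signs for curved dg algebras follow~\cite[Sections 2, 3]{BW}. The sign of the Mukai pairing is fixed by~\eqref{eq:cardy}.

\section{Variation of Semi-infinite Hodge structures}\label{sec:vshs}

In this section we state the results that we quote, and we explain how a VSHS is recovered from one formal series.

\medskip
\paragraph{{\bf VSHS's from deformations of $A_\infty$ algebras.}} Let $A$ be a strictly unital, $\mathbb Z/2$-graded, smooth and compact $A_\infty$ algebra. Let $\cA$ be a deformation of $A$ over $\K[[t]]$, with structure maps $m=\sum_{n\ge0}m_n$ and with curvature $m_0$ vanishing at $t=0$. Hochschild chains and cochains are normalized. The chain complex $CC_*(\cA)$ is completed in $t$, as in~\cite[Section 2]{Tu1}.

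A cochain $\phi$ acts on chains by the Lie derivative $L_\phi$ and by the contraction $I_\phi=\pm(b^{1|1}(\phi)+uB^{1|1}(\phi))$. We choose the sign so that Getzler's relations~\cite{Get} read
\begin{equation}\label{eq:cartan}
\begin{gathered}
b=L_m,\qquad [L_\phi,L_\psi]=L_{[\phi,\psi]},\qquad [B,L_\phi]=0,\\
[b+uB,I_\phi]+I_{[m,\phi]}=uL_\phi .
\end{gathered}
\end{equation}
The connection on $HC^-_*(\cA)$ is
\begin{equation}\label{eq:conn}
\nabla_{t_j}=\partial_{t_j}+\frac{I_{\partial_{t_j}m}}{u},\qquad \nabla_u=\partial_u+\frac{\Gamma}{2u}-\frac{I_{m'}}{2u^2}.
\end{equation}
Here $m'=\sum(2-n)m_n$, and $\Gamma$ acts by $-n$ on $a_0[a_1|\cdots|a_n]$. We use the following facts; see~\cite{Shk1,Shk2,She,CLT,AT} and~\cite[Section 2]{Tu2}.

\begin{itemize}
\item[(F1)] The connection is flat, and so is the sesquilinear higher residue pairing. In particular $\partial_u\langle\alpha,\beta\rangle=\langle\nabla_u\alpha,\beta\rangle-\langle\alpha,\nabla_u\beta\rangle$. The connection is natural for unital morphisms of deformations. The pairing is preserved by quasi-isomorphisms. Both statements cover gauge equivalences, such as twisting by an odd element that vanishes at $t=0$. Modulo $u$ the pairing is the Mukai pairing, which is perfect on $HH_*(A)$.

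\item[(F2)] If $\cA$ has finite rank, then $\langle\alpha,\beta\rangle$ is the supertrace of an operator $T_{\alpha,\beta}$ on $\cA$. The element $T_{\alpha,\beta}(c)$ is a signed sum of terms $m(\dots,m(\dots,c,\dots),\dots)$. In each term, every entry of $\alpha$ occurs once to the left of $c$, and every entry of $\beta$ once to the right. For cocycles $a,a'$ of a dg algebra $A$, viewed as chains of length zero, the Mukai pairing is
\begin{equation}\label{eq:cardy}
\langle a,a'\rangle=\str\big(c\mapsto(-1)^{|a'||c|}aca'\mid H^*(A)\big).
\end{equation}

\item[(F3)] Suppose that $A$ is Calabi--Yau and has the Hodge-to-de Rham degeneration property. Then its deformations are unobstructed, so it has a versal deformation over the formal neighborhood of $0$ in $HH^{\sf even}(A)$. The negative cyclic complex of any deformation is homotopy equivalent to $HH_*(A)[[t,u]]$ with zero differential.
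\end{itemize}

\paragraph{{\bf Period lattices.}} The following description is Barannikov's~\cite{Bar}; see also Li--Li--Saito~\cite{LLS}. Let $S$ be a $\mathbb Q$-algebra, and let $\cH$ be a free $S[[u]]$-module with basis $e_1,\dots,e_\mu$. Put $\cH_-=\bigoplus_iu^{-1}S[u^{-1}]e_i$. Let $\sigma$ be a finite set of variables.

\begin{Definition}
A \emph{period lattice} is an $S[[\sigma,u]]$-submodule $\cP\subset\cH[u^{-1}][[\sigma]]$ that is stable under the operators $u\partial_{\sigma_j}$ and has a basis whose values at $\sigma=0$ form a basis of $\cH$. The endomorphisms of $\cH/u\cH$ induced by the $u\partial_{\sigma_j}$ are its \emph{Higgs fields} $C_j$. We call $\cP$ \emph{primitive} if the $C_je_1$ form a basis of $\cH/u\cH$.
\end{Definition}

Let $M$ be a finite free $S[[\sigma,u]]$-module with a flat connection $\nabla_{\sigma_j}:M\to u^{-1}M$ and with $M/(\sigma)=\cH$. The map
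\begin{equation}\label{eq:taylor}
s\mapsto\sum_\alpha\frac{\sigma^\alpha}{\alpha!}(\nabla_\sigma^\alpha s)|_{\sigma=0}
\end{equation}
identifies $M$ with a period lattice, and $\nabla_\sigma$ with $\partial_\sigma$. If $M$ is a VSHS, then by flatness this map carries $\nabla_u$ and the pairing to the $\sigma$-linear extensions of those of $\cH$. So a VSHS is determined by its central fiber and its period lattice.

\begin{Lemma}\label{lem:J}
A period lattice $\cP$ contains a unique $J$ with $J-e_1\in\cH_-[[\sigma]]$. Write $J=e_1+u^{-1}\sum_i\tau_i(\sigma)e_i+O(u^{-2})$. Then $\cP$ is primitive if and only if the $\tau_i$ are coordinates on $S[[\sigma]]$. In that case the $u\partial_{\tau_i}J$ form a basis of $\cP$.
\end{Lemma}

\begin{proof}
The projection $\cP\to\cH[[\sigma]]$ along $\cH_-[[\sigma]]$ is $S[[\sigma]]$-linear and bijective modulo $(\sigma)$. Hence it is bijective, which gives $J$. The elements $J$ and $u\partial_{\sigma_j}J$ lie in $\cP$, so their values at $\sigma=0$ lie in $\cH$. Thus $\tau(0)=0$ and
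\[ u\partial_{\sigma_j}J|_{\sigma=0}=\sum_i\partial_{\sigma_j}\tau_i(0)\,e_i.\]
The left side is $C_je_1$ modulo $u$. Both remaining assertions follow.
\end{proof}

We call $J$ the $J$-function. For primitive $\cP$ we regard it as a series in $\tau$, and it is then independent of the coordinates $\sigma$. By uniqueness, it commutes with any change of the ring $S$.

\section{Koszul models and the comparison on the fixed loci}\label{sec:koszul}

In this section $G\subset\GL(V)$ is any finite group. We construct $\Phi$, study it near the critical points of a deformation, and prove Theorem~\ref{thm:inv}.

\medskip
\paragraph{{\bf The Koszul model.}} Let $\iota_i$ and $\theta_i$ be the contraction and multiplication operators on $\Lambda=\Lambda V^*$. Put
\begin{equation}\label{eq:delta}
w_{ij}=\int_0^1(1-s)(\partial_i\partial_jW)(sx)\,ds,\qquad \delta=\sum_ix_i\iota_i+\sum_{i,j}w_{ij}x_j\theta_i .
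\end{equation}
Then $\delta$ is $G$-invariant and $\delta^2=W$. Our model for $\MF_G(W)$ is the dg algebra
\[ E=E(W,G)=\big(\K[[x]]\otimes\End\Lambda\big)\rtimes G,\qquad\text{with differential }[\delta,-].\]
It is smooth and compact, and
\begin{equation}\label{eq:dim}
\dim HH_*(E)=\operatorname{rank}\cV(W,G)
\end{equation}
by~\cite{Dyc} and~\cite[Theorems 2.5.2, 2.5.4]{PV}.

The elements $\gamma_i=\iota_i-\sum_jw_{ij}\theta_j$ are cocycles, and $G$ acts on their span as it does on $V$. By~\cite{Dyc} we have $H^*(E)=\Cl\rtimes G$, where $\Cl$ is the Clifford algebra with relations $\gamma_i\gamma_j+\gamma_j\gamma_i=-2w_{ij}(0)$.

The Hochschild complex of $E^{\cW}$ splits according to the conjugacy class of the product of the group elements in a chain. We call these summands sectors as well.

\medskip
\paragraph{{\bf The chain map.}} The construction follows Segal~\cite{Seg} and Polishchuk--Positselski~\cite{PP}; see also~\cite{BW}. The formula $\Str(\omega g)=\str_\Lambda(\omega\circ g)|_{V^g}$ defines a graded trace
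\[ \Str:(\Omega^*_V\otimes\End\Lambda)\rtimes G\to\Big(\bigoplus_g\Omega^*_{V^g}\Big)_G\]
that commutes with $d$. Therefore the map
\[ \Phi_0(a_0[a_1|\cdots|a_n])=\frac1{n!}\Str(a_0\,da_1\cdots da_n)\]
satisfies $\Phi_0L_{m_2}=0$ and $\Phi_0B=d\Phi_0$. For an invariant function $z$, viewed as a cochain of arity zero, it also satisfies $\Phi_0L_z=dz\wedge\Phi_0$.

Let $m^0=m_2-\cW$ be the curved structure on $E[[t]]$ with zero differential and curvature $-\cW$. The structure of $E^{\cW}$ is its twist $m=e^{\operatorname{ad}\delta}m^0$. By~\eqref{eq:cartan},
\[ \Phi:=\Phi_0\circ e^{-L_\delta}\]
intertwines $b+uB$ with $ud-d\cW$. The sum is finite, since $\Phi_0$ kills chains of length greater than $N$. The map $\Phi$ respects sectors and is compatible with inclusions of subgroups and with conjugation.

\begin{Proposition}\label{prop:conn}
On homology, $\Phi$ intertwines the operators $\nabla_{t_j}$ and $\nabla_u$.
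\end{Proposition}

\begin{proof}
We first show that for an invariant function $z$,
\begin{equation}\label{eq:Iz}
\Phi I_z=\big(z\pm\tfrac u2\,dz\wedge d\big)\Phi .
\end{equation}
Up to sign, $b^{1|1}(z)$ multiplies $a_0$ by $z$. The operator $B^{1|1}(z)$ applies $B$ and inserts $z$ between the unit and $a_0$ in all possible ways. Both operators commute with $L_\delta$, which inserts $\delta$ in all possible ways. On a chain of length $n$, the operator $B^{1|1}(z)$ has $\binom{n+2}2$ terms. Since $dz$ is central and $\Str$ is a trace, $\Phi_0$ sends all of them to the same form $\pm\frac1{(n+2)!}\,dz\wedge\Str(da_0\cdots da_n)$. This gives~\eqref{eq:Iz}; the sign of its first term is forced by $[b+uB,I_z]=uL_z$.

The operator $dz\wedge d$ commutes with $ud-d\cW$ and kills top forms. Hence it is zero on cohomology. As $\partial_{t_j}m=-\partial_{t_j}\cW$, the assertion for $\nabla_{t_j}$ follows.

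For $\nabla_u$, note that $m_1=[\delta,m_2]$ and $m_0=-\cW+\frac12[\delta,m_1]$. Thus
\[ m'=2m_0+m_1=-[m,\delta]-2\cW.\]
By~\eqref{eq:cartan}, the operators $I_{[m,\delta]}$ and $uL_\delta$ agree on cycles up to boundaries. So $\nabla_u$ is represented by
\[ \partial_u+\frac{\Gamma+L_\delta}{2u}+\frac{I_{\cW}}{u^2}.\]
From $[\Gamma,L_\delta]=-L_\delta$ we get $e^{-L_\delta}(\Gamma+L_\delta)=\Gamma e^{-L_\delta}$. Hence $\Phi$ carries $\Gamma+L_\delta$ to minus the form degree, which is $-k_g$ on top forms. Now apply~\eqref{eq:Iz} with $z=\cW$.
\end{proof}

\paragraph{{\bf Clifford classes.}} Suppose that $W|_{V^g}$ has non-degenerate Hessian, and put $k=k_g$. In Morse coordinates $y$ on $V^g$, contract the volume form $dy$ with the Euler field and apply $ud-dW$. The result is $(uk-2W)dy$. It follows that $\nabla_u[dy]=0$, so \emph{$\cV^g$ is generated by a flat section}.

Choose linear coordinates adapted to $V=V^g\oplus(1-g)V$, such that the quadratic part of $W|_{V^g}$ is $x_1^2+\dots+x_k^2$. Put $a=\gamma_1\cdots\gamma_k$.

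\begin{Lemma}\label{lem:cliff}
There is a sign $\varepsilon_k$, independent of $W$, $G$ and $g$, such that
\[ \Phi(ag)\equiv\varepsilon_k\,2^k\lambda_g\,dx_1\cdots dx_k\pmod u.\]
If $G=\langle g\rangle$, then $\langle ag,ag^{-1}\rangle\equiv K(\Phi(ag),\Phi(ag^{-1}))\pmod u$.
\end{Lemma}

\begin{proof}
The class $\Phi(ag)$ is determined by the value at $0$ of its top component, which is $\pm\frac1{k!}\str(ag\,(d\delta)^k)|_{V^g}$. By invariance, the quadratic part of $W$ has no mixed terms. So for $i\le k$ we have $\gamma_i=\iota_i-\theta_i$ and $\partial_i\delta=\iota_i+\theta_i$ at the origin. The supertrace factors over the variables. Each of the first $k$ variables gives $\str((\iota-\theta)(\iota+\theta))=2$. The others together give the supertrace of $g$ on $\Lambda(V/V^g)^*$, which is $\lambda_g$.

For the pairing we use~\eqref{eq:cardy}. In $\Cl(V^g)$ we have $a^2=(-1)^{k(k+1)/2}$ and $(-1)^{k|c|}aca=(-1)^{|c|}a^2c$. On the Clifford algebra of $(1-g)V$ the operator in~\eqref{eq:cardy} acts by $g$, with supertrace $\lambda_{g^{-1}}$. Each summand $\Cl\cdot h$ of $H^*(E)$ contributes equally. Thus
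\[ \langle ag,ag^{-1}\rangle=|G|\,(-1)^{k(k+1)/2}\,2^k\lambda_{g^{-1}}.\]
The residue pairing of $dx_1\cdots dx_k$ with itself is $2^{-k}$, so~\eqref{eq:K} gives the same value.
\end{proof}

From now on we multiply $\Phi$ by $\varepsilon_{k_g}$ on the sector of $g$. This removes the sign from the lemma and affects nothing else.

\medskip
\paragraph{{\bf Localization at critical points.}} Let $R=\K[[\epsilon]]$, and let $\LL$ be the algebraic closure of $\K((\epsilon))$. An \emph{arc} is an invariant deformation $\cW\in R[x]^G$. The algebra $R[[x]]/(\partial\cW)$ is finite and free over $R$. We call its $\LL$-points the \emph{critical points} of the arc. After replacing $\epsilon$ by a root, which we always do, they lie in $\epsilon R^N$.

For a critical point $p$, let $G_p$ be its stabilizer and put $W_p(y)=\cW(p+y)-\cW(p)$. We regard $(W_p,G_p)$ as an orbifold singularity over $\LL$. A subscript $\LL$ on a module denotes base change from power series over $R$ to power series over $\LL$. Taylor expansion at the critical points gives
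\begin{equation}\label{eq:split}
\cV(\cW,G)_{\LL}\cong\bigoplus_p\cV(W_p,G_p),
\end{equation}
with one $p$ from each orbit. Indeed, both sides are free, and modulo $u$ this is the decomposition of the Jacobian rings into local factors. On the summand of $p$, the connection $\nabla_u$ becomes $\nabla_u+\cW(p)/u^2$.

Let $\delta_p$ be given by~\eqref{eq:delta} for $W_p$, in the variables $y=x-p$. Then $\delta_p\equiv\delta$ modulo $\epsilon$. Twisting $E^{\cW}$ by $\delta_p-\delta$ gives the dg algebra
\[ B_p=(E[[\epsilon]],[\delta_p,-]),\]
together with the scalar curvature $-\cW(p)$, which does not change the normalized Hochschild complex. Let $CC^{\sf alg}_*(B_p)$ be the Hochschild complex over $R$ \emph{without} completion in $\epsilon$. Undoing the twist gives a map of mixed complexes
\[ j_p=e^{L_{\delta-\delta_p}}:CC^{\sf alg}_*(B_p)\to CC_*(E^{\cW}).\]

\begin{Lemma}\label{lem:loc}
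The dg algebra $B_p\otimes_R\LL$ is quasi-isomorphic to $E(W_p,G_p)$. For each $n\ge1$, consider the resulting map
\[ j_p:H_*\big(CC_*(E(W_p,G_p))[u]/u^n\big)\to H_*\big(CC_*(E^{\cW})[u]/u^n\big)\otimes_R\LL .\]
Then $\Phi j_p$ is the map $\Phi$ of $(W_p,G_p)$ followed by the inclusion in~\eqref{eq:split}. For $n=1$, the map $j_p$ preserves Mukai pairings.
\end{Lemma}

\begin{proof}
Let $B'_p\subset B_p$ be the crossed product with $G_p$ only. We have $[\delta_p,\theta_i]=x_i-p_i$. So on the summand of $B_p$ belonging to $h\in G$, the coordinates of both $x-p$ and $x-hp$ act null-homotopically. If $hp\ne p$, this summand is therefore acyclic over $\LL$. Thus $B_p'\otimes\LL\to B_p\otimes\LL$ is a quasi-isomorphism. So is the Taylor expansion $B_p'\otimes\LL\to E(W_p,G_p)$: the Koszul contraction for $x-p$ retracts both sides onto $\Lambda V\otimes\LL[G_p]$.

On chains of $B'_p$ we have $\Phi j_p=\Phi_0e^{-L_{\delta_p}}$, and we may compute this for the group $G_p$ before passing to $G$. Its expansion at $p$ is the map $\Phi$ of $(W_p,G_p)$. Its expansion along any other $G_p$-orbit of critical points factors through the Hochschild complex of the completion of $B'_p\otimes\LL$ along that orbit. At each point of that orbit some $x_i-p_i$ is invertible. So this completion is acyclic, and so is its Hochschild complex.

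Finally, twisting and quasi-isomorphisms preserve the pairing by (F1). On a model of $B_p$ of finite rank over $R$, the pairing is given by the same formula (F2) before and after completion or base change.
\end{proof}

\paragraph{{\bf Comparison of the pairings.}} We first reduce to cyclic groups. Let $C=\langle g\rangle$. Let $\alpha$ lie in the sector of $g$ of $HC^-_*(E(W,C))$, and let $\beta$ lie in the sector of $g'$ of $HC^-_*(E(W,\langle g'\rangle))$. Their images in $HC^-_*(E)$ satisfy
\begin{equation}\label{eq:mackey}
\langle\alpha,\beta\rangle_G=\frac1{|C|}\sum_{h:\;hg'h^{-1}=g^{-1}}\langle\alpha,h\beta\rangle_C .
\end{equation}
To see this, take a $G$-equivariant minimal model $A$ of $E(W,1)$ and apply (F2) to $A\rtimes G$. The operator $T_{\alpha,\beta}$ maps $Ah$ to $A\,ghg'$. So $Ah$ contributes to the trace only if $hg'h^{-1}=g^{-1}$. Right multiplication by $h$ identifies its contribution with that of $A\cdot1$ to the trace of $T_{\alpha,h\beta}$. The sum over a coset $Ch$ is therefore $\langle\alpha,h\beta\rangle_C$, which proves~\eqref{eq:mackey}. By its definition, $K$ satisfies the same formula.

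\begin{proof}[Proof of Theorem~\ref{thm:inv}]
We first treat the central fiber, by induction on $|G|$. Let $d_g$ be the rank of the sector of $g$ in $\cV(W,G)$. We claim that the sector of $g$ in $HH_*(E)$ has dimension at least $d_g$ in parity $k_g$.

If $\langle g\rangle\ne G$, then by induction $\Phi$ is surjective on this sector, and the claim follows.

Suppose that $\langle g\rangle=G$. Choose a deformation of $W|_{V^g}$ over $R$ with non-degenerate critical points and distinct critical values. Extend it to an arc $\cW$ by means of the equivariant projection $V\to V^g$. There are $d_g$ critical points $p$ on $V^g$. Let $a_pg$ be the classes of Lemma~\ref{lem:cliff} for the germs $W_p$. By Lemma~\ref{lem:loc}, the classes $\Phi j_p(a_pg)$ form a basis of $\cV^g_{\LL}$ modulo $u$. By homological perturbation, each sector of $HH_*(E^{\cW})$ is a subquotient of the same sector of $HH_*(E)\otimes R$. This proves the claim.

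By~\eqref{eq:dim}, every sector of $HH_*(E)$ now has dimension exactly $d_g$ and pure parity. In particular, $\Phi$ is bijective on the sectors with $\langle g\rangle\neq G$.

We continue with the case $\langle g\rangle=G$. By purity of parity, the perturbed differentials vanish. So the sectors of $g^{\pm1}$ in $HC^-_*(E^{\cW})$ are free of rank $d_g$ over $R[[u]]$, and $\Phi_{\LL}$ is bijective on them. Transport the categorical pairing to $\cV^g_{\LL}\times\cV^{g^{-1}}_{\LL}$, and let $P$ be its difference with $K$. By Proposition~\ref{prop:conn}, $P$ is flat. By~\eqref{eq:split}, both modules have a basis $s_p$ with $\nabla_us_p=\cW(p)u^{-2}s_p$. Hence
\[ \partial_uP(s_p,s_{p'})=\frac{\cW(p)-\cW(p')}{u^2}P(s_p,s_{p'}).\]
For $p\ne p'$ this forces $P(s_p,s_{p'})=0$. For $p=p'$ it shows that $P(s_p,s_p)$ is independent of $u$, and its value is zero by Lemmas~\ref{lem:cliff} and~\ref{lem:loc}. So $\Phi$ preserves the pairing of these two sectors over $\LL$, hence over $R$, and hence at $\epsilon=0$. The Mukai pairing between them is perfect, by (F1) and~\eqref{eq:mackey}. Thus $\Phi$ is injective, and so bijective, on the sector of $g$ in $HH_*(E)$.

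We have shown that $\Phi$ is bijective on $HH_*(E)$, and hence on $HC^-_*(E)$. In particular every sector is the image of a sector of a cyclic subgroup. Now~\eqref{eq:mackey} shows that $\Phi$ preserves the pairing on all of $HC^-_*(E)$.

Finally, let $\cW$ be any invariant deformation. The map $\Phi$ is a quasi-isomorphism modulo $(t,u)$, so it is one by completeness. It preserves the connections by Proposition~\ref{prop:conn}. The difference of the two pairings is flat and vanishes at $t=0$. So all its Taylor coefficients vanish.
\end{proof}

\section{Twisted sectors and comparison of VSHS's}\label{sec:twisted}

In this section $G\subset\SL(V)$, and we prove Theorem~\ref{thm:main}. The algebra $E$ is Calabi--Yau by~\cite[Section 3]{Tu1}. It has the degeneration property by Theorem~\ref{thm:inv}. So (F3) applies.

\medskip
\paragraph{{\bf The categorical period lattice.}} We use $\Phi$ to identify $HC^-_{[N]}(E)$ with $\cH(W,G)$, and we always take $e_1=[dx]$. Let
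\[ \cP(W,G)\subset\cH(W,G)[u^{-1}][[\sigma]]\]
be the period lattice of the versal deformation. By Theorem~\ref{thm:inv} and~\eqref{eq:taylor}, there is an isomorphism of VSHS's
\begin{equation}\label{eq:vshs}
\cV^{\MF_G(W)}\cong\big(\cP(W,G),\,(\partial_\sigma,\nabla_u),\,K\big).
\end{equation}
It remains to compute $\cP(W,G)$.

\begin{Lemma}\label{lem:prim}
The map $HH^{\sf even}(E)\to HH_{[N]}(E)$, $\phi\mapsto\phi\cap[dx]$, is bijective. In other words, $\cP(W,G)$ is primitive.
\end{Lemma}

\begin{proof}
Restrict the functional $\langle-,[dx]\rangle$ to $H^*(E)=\Cl\rtimes G$. By Theorem~\ref{thm:inv}, it vanishes on $\Cl\cdot g$ for $g\ne1$. On $\Cl$ it is a non-zero multiple of the Kapustin--Li trace
\[ c\mapsto\operatorname{Res}\frac{\str(c\,(d\delta)^N)}{\partial_1W,\dots,\partial_NW}.\]
The bilinear form of this trace is non-degenerate~\cite{DM}. Hence the functional defines a quasi-isomorphism of bimodules from $E$ to a shift of $E^\vee$. It follows that $\phi\mapsto\langle\phi\cap-,[dx]\rangle$ is an isomorphism $HH^*(E)\to HH_*(E)^\vee$. For even $\phi$ the cap product is, up to sign, a Higgs field, so it is self-adjoint by (F1). The lemma follows because the Mukai pairing is perfect.
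\end{proof}

\paragraph{{\bf Morse points.}} Suppose that the quadratic part of $W$ is $x_1^2+\dots+x_N^2$, so that $G\subset\SO_N$. Let $\widetilde G\subset\Cl$ be the preimage of $G$ in the spin group. A \emph{spin character} is a character $\chi$ of $\widetilde G$ with $\chi(-1)=-\chi(1)$.

Let $\tilde g$ lift $g$, and put $k=k_g$. After a change of coordinates in $\SO_N$, we may assume that $V^g$ is spanned by the first $k$ axes. Then $\tilde g$ is a polynomial in $\gamma_{k+1},\dots,\gamma_N$. Let $\Pf(\tilde g)$ be its coefficient of $\gamma_{k+1}\cdots\gamma_N$. Define $\omega(\tilde g)\in\cV^g$ by
\begin{equation}\label{eq:omega}
\nabla_u\omega(\tilde g)=0,\qquad \omega(\tilde g)\equiv\Pf(\tilde g)\,dx_1\cdots dx_k\pmod u .
\end{equation}
This does not depend on the coordinates, and the terms of~\eqref{eq:psi} do not depend on the lifts.

The space $(1-g)V$ is an orthogonal sum of planes on which $g$ is a rotation. On such a plane a lift has the form $c+s\gamma_1\gamma_2$ with $c^2+s^2=1$, and $\det(1-g)=4s^2$. Hence
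\begin{equation}\label{eq:pf}
\lambda_g=2^{N-k}\Pf(\tilde g)^2 .
\end{equation}

The next proposition is rule (I). Its general shape is familiar from semisimple Frobenius manifolds and semisimple categories~\cite{Giv,AT}. What we need is the position of the summands relative to the sectors.

\begin{Proposition}\label{prop:morse}
The lattice $\cP(W,G)$ has the basis $e^{\sigma_\chi/u}\psi_\chi$, where $\chi$ runs over the irreducible spin characters and the $\sigma_\chi$ are coordinates on the versal base.
\end{Proposition}

\begin{proof}
The elements $z_{\tilde g}=\tilde g^{-1}g$ of $D=\Cl\rtimes G$ commute with $\Cl$. They define a representation of $\widetilde G$ in which $-1$ acts by $-1$. Therefore $D=\prod_\chi D\pi_\chi$, where
\[ \pi_\chi=\frac{\chi(1)}{|G|}\sum_{g\in G}\chi(\tilde g^{-1})z_{\tilde g},\]
and each factor is a matrix algebra over $\Cl$. The Hochschild cohomology of $D$ is spanned by the $\pi_\chi$, in arity zero. So $E$ is formal, and its versal deformation is $D$ with curvature $\sum_\chi\sigma_\chi\pi_\chi$.

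The projections to the factors split the VSHS into summands of rank one. On each factor the curvature is a scalar, so $\nabla_{\sigma_\chi}=\partial_{\sigma_\chi}+u^{-1}$ there. By~\eqref{eq:taylor}, the lattice is spanned by the modules $e^{\sigma_\chi/u}\cH_\chi$, where $\cH_\chi=\Phi\, HC^-_*(D\pi_\chi)$.

Modulo $u$, the summand $\cH_\chi$ is spanned by $\Phi(\gamma_1\cdots\gamma_N\pi_\chi)$. Every monomial of $\Cl$ of degree less than $N$ is a supercommutator. So in $HH_*(E)$ we have
\[ \gamma_1\cdots\gamma_k\,g=\gamma_1\cdots\gamma_k\,\tilde g\,z_{\tilde g}=\Pf(\tilde g)\,\gamma_1\cdots\gamma_N\,z_{\tilde g}.\]
Lemma~\ref{lem:cliff} and~\eqref{eq:pf} now give $\Phi(\gamma_1\cdots\gamma_Nz_{\tilde g})\equiv2^N\omega(\tilde g)$ modulo $u$. Thus $\cH_\chi$ is spanned by $\psi_\chi$ modulo $u$. It is a direct summand stable under $\nabla_u$, which has no pole here. So it has a flat generator. A flat section is determined by its value at $u=0$, and hence this generator is a multiple of $\psi_\chi$.
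\end{proof}

\paragraph{{\bf Gluing.}} Let $(W,G)$ be arbitrary again, and let $\cW$ be an arc. Choose an $R[[u]]$-basis $e_1=[dx],e_2,\dots,e_\mu$ of $\cH=\cH(\cW,G)$. By~\eqref{eq:split}, the direct sum
\[ \cP'=\bigoplus_p\cP(W_p,G_p),\]
taken over the product of the bases, is a period lattice with central fiber $\cH_{\LL}$. It is primitive by Lemma~\ref{lem:prim}, because each component of $[dx]$ is a non-zero multiple of the local volume form. The next proposition is rule (II).

\begin{Proposition}\label{prop:glue}
The coefficients of the $J$-function $J(\tau)$ of $\cP'$ lie in $R$. Its value at $\epsilon=0$ is the $J$-function of $\cP(W,G)$.
\end{Proposition}

\begin{proof}
The deformation $E^{\cW}$ is gauge equivalent to the pull-back of the versal deformation along some arc $\sigma^0(\epsilon)$. Pull back the versal deformation along $\sigma^0(\epsilon)+\sigma$ and apply the same gauge transformation. We obtain a deformation $\cB$ over $R[[\sigma]]$ that equals $E^{\cW}$ at $\sigma=0$ and is versal at $\epsilon=0$.

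By (F3), the module $M=HC^-_{[N]}(\cB)$ is free over $R[[\sigma,u]]$. By Theorem~\ref{thm:inv}, $M/(\sigma)=\cH$. So~\eqref{eq:taylor} gives a period lattice $\cP$ over the ring $S=R$. Its reduction modulo $\epsilon$ is $\cP(W,G)$, and hence $\cP$ is primitive. Its $J$-function has coefficients in $R$ and reduces to that of $\cP(W,G)$. It therefore suffices to show that $\cP_{\LL}=\cP'$ up to a change of coordinates.

Twist $\cB$ by $\delta_p-\delta$ and drop the scalar curvature $-\cW(p)$. This gives a deformation $\cB_p$ of $B_p$ in the variables $\sigma$. Tensoring with $\LL$, order by order in $\sigma$, we get a deformation of $B_p\otimes_R\LL$ over $\LL[[\sigma]]$. Let $M_p$ be its negative cyclic homology in parity $N$. By Lemma~\ref{lem:loc} and versality, the period lattice of $M_p$ is the pull-back of $\cP(W_p,G_p)$ along some formal map $f_p(\sigma)$.

Let $\mathfrak a$ be the ideal $(\sigma,u)$. The operators $u\nabla_{\sigma_j}$ preserve its powers. Completing in $\epsilon$ and undoing the twist gives maps
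\[ H_{[N]}\big(CC^{\sf alg}_*(\cB_p)[u]/\mathfrak a^n\big)\otimes_R\LL\to H_{[N]}\big(CC_*(\cB)[u]/\mathfrak a^n\big)\otimes_R\LL .\]
They commute with the $u\nabla_{\sigma_j}$ by (F1). The uncompleted complex commutes with $\otimes_R\LL$. So by (F3) the source is $M_p/\mathfrak a^n$ and the target is $M_{\LL}/\mathfrak a^n$. In the limit over $n$ we obtain a map
\[ \bigoplus_pM_p\to M_{\LL}\]
that commutes with $\nabla_\sigma$. By Lemma~\ref{lem:loc}, it is the isomorphism~\eqref{eq:split} at $\sigma=0$. Hence it is an isomorphism, and $\cP_{\LL}$ is the pull-back of $\cP'$ along $f=(f_p)$. Both lattices are primitive, so $f$ is invertible.
\end{proof}

\paragraph{{\bf Descent.}} Let $H\subset G$ be a normal subgroup such that the natural map $\rho:\cH(W,H)\to\cH(W,G)$ is surjective. This is the hypothesis of rule (III). The map $\rho$ then identifies $\cH(W,G)$ with the $G$-coinvariants of $\cH(W,H)$.

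Choose a basis $e_1=[dx],\dots,e_\mu$ of $\cH(W,H)$ whose $\K$-span is $G$-stable, such that $e_1,\dots,e_\nu$ span the invariants. Let $J_H$ be the $J$-function of $\cP(W,H)$.

\begin{Proposition}\label{prop:descent}
In the basis $\rho e_1,\dots,\rho e_\nu$, the $J$-function of $\cP(W,G)$ is
\[ \rho\,J_H(\tau_1,\dots,\tau_\nu,0,\dots,0).\]
\end{Proposition}

\begin{proof}
Let $\mathfrak g$ be the DGLA of normalized Hochschild cochains of $E(W,G)$, relative to $\K[G]$, that preserve the grading by $G/H$. Such a cochain is the same as a $G$-equivariant cochain on $E(W,1)$ with values in $E(W,H)$. So restriction identifies $\mathfrak g$ with the $G$-invariant cochains of $E(W,H)$ relative to $\K[H]$. Since $\K[H]$ is separable,
\[ H^*(\mathfrak g)=HH^*(E(W,H))^G.\]
This injects into the cohomology of an unobstructed DGLA, so $\mathfrak g$ is unobstructed. A versal Maurer--Cartan element of $\mathfrak g$, over $\K[[z]]$, defines deformations $\cA_H\subset\cA_G$ of $E(W,H)\subset E(W,G)$. The group $G$ acts on $\cA_H$ by automorphisms.

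By versality, the $J$-function of $\cA_H$ is $J_H(\tau(z))$ for some formal map $\tau(z)$. It is $G$-invariant, by the uniqueness in Lemma~\ref{lem:J}. So $\tau_i(z)=0$ for $i>\nu$. The isomorphism of Lemma~\ref{lem:prim} for $H$ is $G$-equivariant, so $\tau_1(z),\dots,\tau_\nu(z)$ are coordinates on $\K[[z]]$.

The inclusion $\cA_H\subset\cA_G$ commutes with the connections and induces $\rho$ on central fibers. Hence $\rho J_H(\tau(z))$ lies in the period lattice of $\cA_G$. It has the normal form of Lemma~\ref{lem:J}, so it is the $J$-function of $\cA_G$. In particular this lattice is primitive. By Lemma~\ref{lem:prim} for $G$, the Kodaira--Spencer map of $\cA_G$ is bijective. Thus $\cA_G$ is the versal deformation.
\end{proof}

\paragraph{{\bf Proof of the comparison theorem.}} We need invariant Morse approximations; compare Roberts~\cite{Rob}.

\begin{Lemma}\label{lem:morsify}
If $G$ preserves a non-degenerate quadratic form, there is an arc all of whose critical points are non-degenerate.
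\end{Lemma}

\begin{proof}
Let $U$ be the space of invariant polynomials of degree at most $d$. For large $d$ it contains $W$. By interpolation on orbits and averaging, it also maps onto the $G_p$-invariant $2$-jets at every $p\in V$.

The points with stabilizer exactly $H$ form an open subset of $V^H$. At such a point, being critical imposes $\dim V^H$ conditions on $f\in U$. Being degenerate imposes one more, since $H$ preserves a non-degenerate form. So the polynomials with a degenerate critical point lie in a proper closed subset of $U$. Choose $f$ outside this subset and take $\cW=W+\epsilon(f-W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) consists of Propositions~\ref{prop:morse}, \ref{prop:glue} and~\ref{prop:descent}.

For part (2), let $\cW$ be as in $(*)$. Let $H_p\subset G_p$ be generated by the elements with non-zero sector in $\cH(W_p,G_p)$. This subgroup is normal and preserves a non-degenerate quadratic form. Apply Lemma~\ref{lem:morsify} to $(W_p,H_p)$ over $\LL$. Rules (I) and (II) then give a $J$-function for $(W_p,H_p)$. Rule (III) gives one for $(W_p,G_p)$, and rule (II) for $\cW$ gives a series $J$ for $(W,G)$. We define
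\[ \cV^{\sf Saito}_G:=\Big(\bigoplus_i\K[[\tau,u]]\cdot u\partial_{\tau_i}J,\;(\partial_\tau,\nabla_u),\;K\Big).\]
By part (1), each step is defined and produces the categorical $J$-function. The assertion now follows from Lemma~\ref{lem:J} and~\eqref{eq:vshs}.

For part (3), the constant arc satisfies $(*)$ whenever $G$ preserves a non-degenerate form. Now let $G$ be abelian, hence diagonal in suitable coordinates. For $N=1$ it is trivial, and for $N=2$ it preserves $x_1x_2$.

Let $N=3$. A diagonal subgroup of $\SL_3$ that fixes an axis, say the third, preserves $x_1x_2+x_3^2$. So we may assume that the character of $G$ on each $x_i$ has order $r_i\ge2$. Take
\[ \cW=W+\epsilon\,(x_1^{r_1}+x_2^{r_2}+x_3^{r_3}).\]
The stabilizer of a critical point $p\ne0$ fixes an axis, so $(*)$ holds at $p$. At the origin, an element $g\ne1$ with $k_g$ odd fixes exactly one axis, say that of $x_i$. On this axis $\cW$ vanishes to order exactly $r_i$ over $\LL$. Modulo $u$, the sector of $g$ therefore consists of the coinvariants of the span of the $x_i^jdx_i$ with $0\le j\le r_i-2$. These coinvariants are zero. So only the identity has a non-zero sector in $\cH(W_0,G)$, and $(*)$ holds.
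\end{proof}

\paragraph{{\bf Two examples.}} Let $W=x_1^4+x_2^2$ and $G=\{\pm1\}$, and take $\cW=W-2\epsilon^2x_1^2$. Write $\mathbf 1$ for the generator of the twisted sector. At the origin, rule (I) gives, up to scalars,
\[ \psi_\pm\equiv\sqrt2\,\epsilon\,(1-x_1^2/\epsilon^2)\,dx\pm\mathbf 1\pmod u .\]
These sections have poles at $\epsilon=0$. The Higgs field $C$ with $C\,dx=\mathbf 1$ acts on $\psi_\pm$ by $\pm\sqrt2\,\epsilon$. Thus $C\mathbf 1=2(\epsilon^2-x_1^2)\,dx$, and the poles cancel, as Proposition~\ref{prop:glue} requires.

Condition $(*)$ also holds beyond the cases listed in Theorem~\ref{thm:main}. Let
\[ W=x_1^8+x_2^8+x_3^4+x_4^4+x_5^4,\]
and let $\mu_8$ act with weights $(1,1,2,2,2)$. This is the orbifold associated with the octic Calabi--Yau threefold. The only $g\ne1$ with $k_g$ odd is $\operatorname{diag}(-1,-1,1,1,1)$, which is orthogonal. So the comparison holds over the entire versal base, including the six twisted directions of this sector.

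\end{document}
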